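\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\X{{\mathfrak X}}
\def\Y{{\mathfrak Y}}
\def\D{{\mathfrak D}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\def\sep{\mathrm{sep}}

\begin{document}

\title[Weight-monodromy via Hensel's lemma]
{Weight-monodromy in equal characteristic via Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of two theorems on the weight spectral sequence
of Rapoport-Zink: its degeneration at $E_2$ over an arbitrary henselian
discrete valuation ring (C.\ Nakayama), and the weight-monodromy
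conjecture in equal characteristic (T.\ Ito).
One application of Hensel's lemma makes the residue field finite and,
in equal characteristic, also produces a family over a curve.
On the curve, the convergence of an Euler product is enough to conclude.
Neither N\'eron's blowing up nor log geometry is used, and Deligne's
theorem on local monodromy is not assumed.
\end{abstract}

\maketitle

\section{Introduction}
\label{SectionIntroduction}

This paper gives a simpler proof of the main theorem of \cite{Ito}.
We fix a henselian discrete valuation ring $\O_K$, with fraction field $K$,
uniformizer $\pi$ and arbitrary residue field $F$,
and a prime number $l$ invertible in $F$.
We consider a {\em proper strictly semistable scheme} $\X$ of relative
dimension $n$ over $\O_K$. Thus $\X$ is proper over $\O_K$ and,
as in \cite{Ito}, \S 4, it is covered by open subschemes
each of which is \'etale over some
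\begin{equation}
\label{Chart}
  \Spec \O_K[T_0,\ldots,T_n]/(T_0 \cdots T_s-\pi), \qquad 0 \leq s \leq n.
\end{equation}
Write $D_i$ for the irreducible components of the special fiber $\X_F$,
and put $D_I := \bigcap_{i \in I} D_i$ and
$\X^{(m)} := \coprod_{|I|=m} D_I$. All cohomology is \'etale cohomology.

Rapoport and Zink (\cite{RZ}, Satz 2.10) attached to $\X$ the
Galois equivariant {\em weight spectral sequence}
$$
   E_1^{-r,\,w+r} = \bigoplus_{a \geq \max\{0,-r\}}
   H^{w-r-2a}\big( \X^{(2a+r+1)}_{F^{\sep}},\, \Q_l(-r-a) \big)
   \ \Rightarrow \ H^w(\X_{K^{\sep}},\Q_l),
$$
together with a {\em monodromy operator}
$N \colon E_1^{i,\,j}(1) \to E_1^{i+2,\,j-2}$.
We prove the following.

\begin{thm}[\cite{Ito}, Theorem 1.1]
\label{MainTheorem}
For every $\X/\O_K$ as above:
\begin{enumerate}
\item the weight spectral sequence satisfies $E_2 = E_{\infty}$;
\item if $K$ and $F$ have the same characteristic, then
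$$ N^r \colon E_2^{-r,\,w+r}(r) \to E_2^{r,\,w-r} $$
is bijective for all $r \geq 0$ and all $w$.
\end{enumerate}
\end{thm}

Assertion (1) is due to Rapoport-Zink for finite $F$, and in general to
C.\ Nakayama, who specialized the log special fiber to a finite field
(\cite{Nakayama}, Theorem 0.1).
Assertion (2) is the equal characteristic case of the
{\em weight-monodromy conjecture}.
For a family over a curve over a finite field, it follows from
Deligne's theorem on local monodromy (\cite{WeilII}, Th\'eor\`eme 1.8.4).
Terasoma reduced the case of a finite residue field to that theorem by
alterations and blowing up (\cite{Terasoma}).
Ito proved both assertions in general.
He applies N\'eron's blowing up to spread $\X$ over a regular base,
and deduces (1) from a theory of weights over finitely generated fields.
For (2), he uses Zariski-Nagata purity to construct a sheaf with a
monodromy filtration on the divisor $(\pi=0)$, and applies Deligne's
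theorem on curves transversal to this divisor.

Our starting point is that the base need not be regular.
Suppose that $\X$ is spread over a finitely generated subring
$A \subset \O_K$, however singular.
The theorem involves only the $E_1$-terms, with $d_1$ and $N$, and the
Betti numbers of the generic fiber. The former are locally constant on
$(\pi=0)$, and the latter on its complement.
So all we need is a homomorphism from $A$ to a discrete valuation ring
with finite residue field which sends $\pi$ to a uniformizer.
We obtain one by solving a single equation with Hensel's lemma
(Lemma \ref{KeyLemma}), and (1) follows.
In equal characteristic, including characteristic $0$, the solution
consists of algebraic power series over a finite field,
so the new scheme already comes from a curve.
We then deduce (2) from a crude bound on weights, applied to a fourth
tensor power. Regular bases, weights over infinite fields,
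Zariski-Nagata purity, transversal curves and the monodromy filtration
all drop out of the proof.

Several ideas are borrowed.
The strategy of specialization is that of
\cite{Nakayama}, \cite{Terasoma}, \cite{Ito}, and
the dimension count in Lemma \ref{LemmaSimilar} is from \cite{Ito}, \S 3.
Chiarellotto and Lazda also approximate semistable schemes by global ones,
without making the residue field smaller (\cite{CL}, \S 5).
Lemma \ref{KeyLemma} could be derived from N\'eron's blowing up.
The direct proof given here adapts the use of a primitive element and
Hensel's lemma in the embedding theorem of Lech and Cassels
(\cite{Lech}, \cite{Cassels}), and Greenberg's lifting of approximate
solutions (\cite{Greenberg}).
Lemmas \ref{LemmaBound} and \ref{LemmaLinear} are Deligne's argument
(\cite{WeilII}, 1.8.1 and 1.8.4), shortened by using the fact that the
weights are known beforehand to be integers.

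The cohomological results we assume are stated in
\S \ref{SectionWeights}, and three short lemmas are proved in
\S \ref{SectionLemmas}. The main construction is in
\S \ref{SectionConstruction}. We deduce (1) in
\S \ref{SectionDegeneration} and (2) in \S \ref{SectionProof}.

\section{Monodromy and weights}
\label{SectionWeights}

\subsection{The weight spectral sequence}

Let $I_K \subset \Gal(K^{\sep}/K)$ be the inertia group and
$t_l \colon I_K \to \Z_l(1)$ the tame character.
The following properties are part of the construction of the spectral
sequence (\cite{RZ}, \S 2; \cite{Saito}, \S 2).
The sign conventions play no role for us.

\begin{itemize}
\item[(W1)] Once the $D_i$ are ordered, $d_1$ is a signed sum of the
restriction and Gysin maps of the inclusions $D_J \subset D_I$, where
$I \subset J$ and $|J| = |I|+1$. The signs depend only on the indices.
On $E_1$, the map $N$ is the identity on the summands common to its source
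and target, and zero on the others.
\item[(W2)] An element $\sigma \in I_K$ acts on
$V = H^w(\X_{K^{\sep}},\Q_l)$ as $\exp(t_l(\sigma)N)$, for a nilpotent
Galois equivariant map $N \colon V(1) \to V$.
This map and the operator $N$ on $E_1$ belong to one morphism of
spectral sequences.
\end{itemize}

\subsection{Base change}

We use the smooth and proper base change theorems in the following form
(\cite{SGA4}, XVI, XVIII).

\begin{itemize}
\item[(B)] If $f \colon Z \to S$ is proper and smooth, with $S$ noetherian
and $l$ invertible on $S$, then $R^i f_{\ast} \Q_l$ is a smooth sheaf.
Its stalk at any geometric point is the cohomology of the fiber,
compatibly with pullbacks, cup products and traces.
\end{itemize}

\subsection{Weights over a finite field}
\label{SubsectionWeights}

Fix an embedding $\Q_l \subset \C$; eigenvalues are taken in $\C$.
Let $k$ be a field with $q$ elements.
An eigenvalue $\lambda$ of the geometric Frobenius $\Phi$ of $k$ has
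{\em weight} $c$ if $|\lambda| = q^{c/2}$.
For a local field with residue field $k$, we write $\Phi$ also for
a fixed lift to the absolute Galois group, and use the same terminology.
A representation has weight $c$ if all eigenvalues of $\Phi$ do.
A smooth sheaf on a curve over $k$ has weight $c$ if its stalk at every
closed point has weight $c$ relative to the residue field of that point.

\begin{itemize}
\item[(F1)] (Weil conjectures.) If $Z$ is proper and smooth over $k$, then
$H^i(Z_{\bar{k}},\Q_l)$ has weight $i$
(\cite{WeilI}; \cite{WeilII}, 3.3.9).
\item[(F2)] (Trace formula.) If $\G$ is a constructible $\Q_l$-sheaf on a
curve $U$ over $k$, then
$$ L(U,\G,T) := \prod_{u} \det(1-\Phi_u T^{\deg u} \mid \G_{\bar{u}})^{-1}
   = \frac{P_1(T)}{P_0(T)P_2(T)}. $$
Here $u$ runs over the closed points, $\Phi_u$ is the geometric Frobenius
at $u$, and $P_i(T) = \det(1-\Phi T \mid H^i_c(U_{\bar{k}},\G))$
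(\cite{SGA4h}, Rapport, \S 3).
\item[(F3)] If $U$ is a smooth geometrically connected curve and $\G$ is
smooth, then $H^2_c(U_{\bar{k}},\G)(1)$ is the space of coinvariants of
$\pi_1(U_{\bar{k}})$ in a stalk of $\G$ (\cite{WeilII}, 1.4.1).
\end{itemize}

The proper case of (F1) also follows from the projective case
\cite{WeilI} by de Jong's theorem (see \cite{Scholl}, \S 1).
Thus none of these facts requires \cite{WeilII}, Th\'eor\`eme 1.8.4.

\section{Some lemmas}
\label{SectionLemmas}

Call two proper strictly semistable schemes, possibly over different
rings, {\em similar} if
\begin{itemize}
\item[(a)] their $E_1$-terms are isomorphic as bigraded vector spaces with
operators $d_1$ and $N$, for suitable generators of $\Z_l(1)$, and
\item[(b)] their geometric generic fibers have the same
$l$-adic Betti numbers.
\end{itemize}

\begin{lem}
\label{LemmaSimilar}
Degeneration at $E_2$ and the bijectivity of
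$N^r \colon E_2^{-r,\,w+r}(r) \to E_2^{r,\,w-r}$
each pass from a scheme to any similar one.
\end{lem}

\begin{proof}
By (a), the two schemes have the same $E_2$-terms, with the same $N$.
Since $E_{\infty}$ is a subquotient of $E_2$, degeneration means that the
total dimension of $E_2$ is the sum of the Betti numbers of the geometric
generic fiber. By (b), this sum is the same for both.
\end{proof}

Next, let $k$ be a field with $q$ elements, and $L \subset k((t))$ a
finite extension of $k(t)$. Since $k$ is algebraically closed in $L$,
the smooth projective curve $C$ over $k$ with function field $L$ is
geometrically connected. The $t$-adic valuation defines a point
$b \in C(k)$ whose completed local ring is $k[[t]]$.
Let $U \subset C \setminus \{b\}$ be a dense open subset.
A smooth $\Q_l$-sheaf $\G$ on $U$ pulls back to a representation
$\G_{\bar{\eta}}$ of the absolute Galois group of $k((t))$.

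\begin{lem}
\label{LemmaBound}
If $\G$ has weight $c$, then the eigenvalues of $\Phi$ on the space $M$ of
inertia invariants of $\G_{\bar{\eta}}$ have weight at most $c+2$.
\end{lem}

\begin{proof}
Shrink $U$ so that $U' := U \cup \{b\}$ is affine, and apply (F2) to
$j_{\ast}\G$, where $j \colon U \to U'$ is the inclusion.
The stalk of $j_{\ast}\G$ at $b$ is $M$.
We have $P_0 = 1$, because $U'$ is affine and $j_{\ast}\G$ has no nonzero
section with finite support. Hence
\begin{equation}
\label{EulerProduct}
  \det(1-\Phi T \mid M) \, P_1(T) = L(U,\G,T) \, P_2(T).
\end{equation}
The space $H^2_c(U'_{\bar{k}},j_{\ast}\G) = H^2_c(U_{\bar{k}},\G)$ has
weight $c+2$ by (F3), since $\Phi_u$ acts on the coinvariants as
$\Phi^{\deg u}$. So $P_2$ has no zero in the disc $|T| < q^{-(c+2)/2}$.
As $U$ has $O(q^d)$ closed points of degree $d$, the product $L(U,\G,T)$
converges absolutely in this disc, and has no zero there either.
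By (\ref{EulerProduct}), neither has $\det(1-\Phi T \mid M)$.
\end{proof}

\begin{lem}
\label{LemmaLinear}
Let $V = \bigoplus_{j \in \Z} V_j$ be a graded vector space,
$N$ an endomorphism of degree $-2$, and $w$ an integer.
Let $N$ act on tensor powers of $V$ by the Leibniz rule.
If the kernel of $N$ on $V^{\otimes 4}$ lies in degrees $\leq 4w+2$, then
$N^r \colon V_{w+r} \to V_{w-r}$ is injective for every $r \geq 0$.
\end{lem}

\begin{proof}
Suppose that $0 \neq v \in V_{w+r}$ and $N^r v = 0$.
Let $m < r$ be the largest integer with $N^m v \neq 0$, and put
$$ z := \sum_{i=0}^{m} (-1)^i \, N^i v \otimes N^{m-i} v. $$
The vectors $v, Nv, \ldots, N^m v$ are nonzero and have distinct degrees,
so $z \neq 0$. The sum for $Nz$ telescopes to
$v \otimes N^{m+1}v + (-1)^m N^{m+1}v \otimes v = 0$.
Thus $z \otimes z \in V^{\otimes 4}$ is a nonzero vector killed by $N$.
Its degree is $4(w+r-m) \geq 4w+4$, a contradiction.
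\end{proof}

\section{A construction using Hensel's lemma}
\label{SectionConstruction}

We use Hensel's lemma in its usual form: if $g$ is a polynomial over a
complete discrete valuation ring with valuation $v$, and
$v(g(y_0)) > 2v(g'(y_0))$ for an element $y_0$ of the ring, then $g$ has a
root $y'$ with $v(y'-y_0) \geq v(g(y_0)) - v(g'(y_0))$.

\begin{lem}
\label{KeyLemma}
Suppose that $\O_K$ is complete and $F$ is algebraically closed.
Let $A \subset \O_K$ be a finitely generated subring containing $\pi$.
Then there are a complete discrete valuation ring $\O'$ with finite
residue field $k$, and a ring homomorphism $\psi \colon A \to \O'$, such
that $\psi(\pi)$ is a uniformizer.

In equal characteristic, one can take $\O' = k[[t]]$, with $\psi(A)$
contained in a finite extension $L \subset k((t))$ of $k(t)$.
\end{lem}

\begin{proof}
By the structure theory of complete discrete valuation rings
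(\cite{Serre}, I, \S 6 and II, \S\S 4--6), either $\O_K = F[[\pi]]$, or
$\O_K = W(F)[\pi]$ and $\pi$ is a root of an Eisenstein polynomial over
the ring of Witt vectors $W(F)$. Steps 1--3 treat together the two cases
$$ \text{(i)} \ \ \O_K = F[[t]],\ \pi = t; \qquad\qquad
   \text{(ii)} \ \ \O_K = W(F),\ \pi = t := p. $$
The subring $\Lambda \subset \O_K$ generated by $t$ is then
$\F_p[t]$, $\Z[t]$ or $\Z$. In particular, it is factorial.

\smallskip
{\em Step 1: reduction to one equation.}
The extension $\Frac A / \Frac \Lambda$ is separable.
Indeed, in characteristic $p$ this is MacLane's criterion, since
$\F_p(t)^{1/p} = \F_p(t^{1/p})$ and $t$ is not a $p$-th power in $K$.
Choose a separating transcendence basis $x = (x_1,\ldots,x_d)$,
possibly empty, and a primitive element $y$ of $\Frac A$ over
$\Frac \Lambda[x]$. After multiplication by powers of $t$,
these elements lie in $\O_K$. By Gauss's lemma,
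$$ \Lambda[x,y] \cong \Lambda[X,Y]/(P) $$
for an irreducible polynomial $P$, and by separability its derivative
$P_Y$ does not vanish at $(x,y)$.
Write generators $a_1,\ldots,a_{\nu}$ of $A$ in the form
$$ a_j = G_j(x,y)/H(x,y), \qquad G_j, H \in \Lambda[X,Y],
   \quad H(x,y) \neq 0. $$
Multiplying $H$ and all $G_j$ by $P_Y$, we arrange that $P_Y$ divides $H$.
Write $H(x,y) = t^h u$ with $u \in \O_K^{\times}$, and put $m := 2h+1$.

\smallskip
{\em Step 2: specialization modulo $t^m$.}
For a ring $R$, put $J(R) := R[t]/(t^m)$ in case (i), and
$J(R) := W_m(R)$, the Witt vectors of length $m$, in case (ii).
Then $\O_K/(t^m) = J(F)$. Let $B := A[x,y,u,u^{-1}] \subset \O_K$.
Each of the finitely many generators of $B$ has $m$ coordinates in $J(F)$.
If $R \subset F$ is the subring generated by all these coordinates,
the image of $B$ in $J(F)$ lies in the subring $J(R)$.

Let $k$ be the quotient of $R$ by a maximal ideal.
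It is a field which is finitely generated as a ring, so it is finite.
Put $\O' := k[[t]]$ in case (i) and $\O' := W(k)$ in case (ii).
We obtain a homomorphism of $\Lambda$-algebras
$$ \alpha \colon B \longrightarrow J(R) \longrightarrow J(k) = \O'/(t^m). $$

\smallskip
{\em Step 3: lifting.}
Lift $\alpha(x_i)$ and $\alpha(y)$ to elements $x'_i$ and $y_0$ of $\O'$.
In case (i), choose the $x'_i$ in $k[t]$.
Applying $\alpha$ to the relations $P(x,y)=0$, $H(x,y) = t^h u$ and
$G_j(x,y) = t^h u a_j$, and noting that $\alpha(u)$ is a unit, we find
$$ v(P(x',y_0)) \geq 2h+1, \qquad v(H(x',y_0)) = h, \qquad
   v(G_j(x',y_0)) \geq h. $$
Since $P_Y$ divides $H$, we also have $v(P_Y(x',y_0)) \leq h$.
Hensel's lemma gives $y' \equiv y_0 \pmod{t^{h+1}}$ with $P(x',y') = 0$.
The congruence shows that
\begin{equation}
\label{Valuations}
  v(H(x',y')) = h, \qquad v(G_j(x',y')) \geq h.
\end{equation}
Therefore $(x,y) \mapsto (x',y')$ defines a homomorphism of
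$\Lambda$-algebras
$$ \Lambda[x,y][1/H(x,y)] \longrightarrow \Frac \O'. $$
Its source contains $A$; let $\psi$ be its restriction to $A$.
Then $\psi(t) = t$, and $\psi(a_j) \in \O'$ by (\ref{Valuations}).

In case (i), the polynomial $P(x',Y) \in k[t][Y]$ is nonzero, because
$H(x',y') \neq 0$ forces $P_Y(x',y') \neq 0$.
Hence $L := k(t)(y')$ is finite over $k(t)$, and it contains $\psi(A)$.

\smallskip
{\em Step 4: mixed characteristic in general.}
Let $Q = T^e + p(c_{e-1}T^{e-1} + \cdots + c_0)$ be the Eisenstein
polynomial of $\pi$ over $W(F)$. Choose a finitely generated subring
$A_0 \subset W(F)$ containing all $c_i$ and $c_0^{-1}$, and so large that
$A \subset A_0[\pi] \cong A_0[T]/(Q)$.
Case (ii) provides $\psi_0 \colon A_0 \to W(k)$.
As $\psi_0(c_0)$ is a unit, $\psi_0(Q)$ is again Eisenstein. So
$\O' := W(k)[T]/(\psi_0(Q))$ is a complete discrete valuation ring with
residue field $k$ and uniformizer $T$.
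Extend $\psi_0$ to $A_0[\pi]$ by $\pi \mapsto T$, and restrict to $A$.
\end{proof}

\begin{prop}
\label{PropSimilar}
The scheme $\X$ is similar to a proper strictly semistable scheme $\X'$
over a complete discrete valuation ring $\O'$ whose residue field $k$ is
finite, of characteristic different from $l$.

In equal characteristic, one can take $\O' = k[[t]]$, with the generic
fiber of $\X'$ obtained by base change from a proper smooth scheme over a
finite extension $L \subset k((t))$ of $k(t)$.
\end{prop}

\begin{proof}
The ring $\O_K$ embeds in a complete discrete valuation ring with the same
uniformizer and algebraically closed residue field
(\cite{EGA}, $0_{\mathrm{III}}$, 10.3.1).
Base change to this ring only extends the separably closed ground fields
of $\X_{K^{\sep}}$ and of the $\X^{(m)}_{F^{\sep}}$, so it gives a similar
scheme by (B) and (W1). (If some $D_i$ breaks into disjoint pieces, we
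order the pieces consecutively.)
We may therefore suppose that $\O_K$ is complete and $F$ is algebraically
closed.

Let $A$ run over the finitely generated subrings of $\O_K$ containing
$\pi$ and $1/l$. Then $\O_K = \varinjlim A$ and $F = \varinjlim A/\pi A$.
By passage to the limit (\cite{EGA}, IV, \S 8 and 17.7.8), we can find such
an $A$ and, with $S := \Spec A/\pi A$, the following data:
\begin{itemize}
\item a proper $A$-scheme $\Y$ with $\Y \otimes_A \O_K \cong \X$, covered
by open subschemes \'etale over the schemes (\ref{Chart}) with $A$ in
place of $\O_K$;
\item closed subschemes $\D_i$ covering $\Y_S$ and pulling back to the
$D_i$, such that each $\D_I := \bigcap_{i \in I} \D_i$ is either empty or
smooth over $S$ of pure relative dimension $n+1-|I|$.
\end{itemize}
We may also suppose that $S$ is connected. Indeed, take the idempotent of
the connected component to which $\Spec F$ maps, and lift it to
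$a \in A$. Then $a$ is a unit of $\O_K$, and we replace $A$ by $A[1/a]$.

Take $\psi \colon A \to \O'$ from Lemma \ref{KeyLemma}, and put
$\X' := \Y \otimes_{A,\psi} \O'$. This scheme is proper, and it is
strictly semistable because $\psi(\pi)$ is a uniformizer.
The prime $l$ is invertible in $k$ because $1/l \in A$.
We check the two conditions for similarity.

(a) Both $\Spec F$ and $\Spec k$ map to $S$.
By (B) in degree $0$, all geometric fibers of $\D_i \to S$ are connected.
So the fibers $\D_{i,k}$ are smooth and irreducible of dimension $n$.
They cover $\X'_k$ and meet in smaller dimension, hence they are its
irreducible components.
By (B), the cohomology groups of the fibers of the $\D_I$ form smooth
sheaves on $S$. The restriction maps are morphisms of these sheaves, and
so are the Gysin maps, which are their Poincar\'e duals.
In view of (W1), the triples $(E_1,d_1,N)$ of $\X$ and $\X'$ are two
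stalks of one diagram of smooth sheaves on $S$.
They are isomorphic because $S$ is connected.

(b) The charts show that $\Y$ is smooth over $\Spec A[1/\pi]$, which is
connected since $A$ is a domain. Both $\Spec K$ and $\Spec(\Frac \O')$ map
to it, so the Betti numbers agree by (B).

Finally, in equal characteristic, $\psi$ maps $A[1/\pi]$ into the field
$L$ of Lemma \ref{KeyLemma}, and $\Y \otimes_A L$ is the required scheme
over $L$.
\end{proof}

\section{Degeneration of the weight spectral sequence}
\label{SectionDegeneration}

\begin{prop}
\label{PropDegeneration}
For every $\X/\O_K$, we have $E_2 = E_{\infty}$.
\end{prop}

\begin{proof}
By Proposition \ref{PropSimilar} and Lemma \ref{LemmaSimilar}, we may
suppose that $F$ is finite. By (F1), each summand of $E_1^{-r,\,w+r}$
has weight $(w-r-2a) + 2(r+a) = w+r$. Thus $E_s^{i,\,j}$ has weight $j$
for all $s \geq 1$. The differential
$d_s \colon E_s^{i,\,j} \to E_s^{i+s,\,j-s+1}$ commutes with $\Phi$,
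so it vanishes for $s \geq 2$.
\end{proof}

\section{Proof of Theorem \ref{MainTheorem}}
\label{SectionProof}

Assertion (1) is Proposition \ref{PropDegeneration}. We prove (2).
By Proposition \ref{PropSimilar} and Lemma \ref{LemmaSimilar}, we may
suppose that $\O_K = k[[t]]$, where $k$ has $q$ elements, and that $\X_K$
comes from a proper smooth scheme over a finite extension $L \subset K$ of
$k(t)$. With $C$ and $b$ as in \S \ref{SectionLemmas}, this scheme extends
to a proper smooth morphism $f \colon Z \to U$ over a dense open subset
$U \subset C \setminus \{b\}$.
By (B) and (F1), the sheaf $\G := R^w f_{\ast} \Q_l$ is smooth of weight
$w$, and $\G_{\bar{\eta}} = H^w(\X_{K^{\sep}},\Q_l)$.

Put $V := \G_{\bar{\eta}} \otimes_{\Q_l} \C$, and let $V_j$ be the sum of
the generalized eigenspaces of $\Phi$ of weight $j$.
The spectral sequence gives a $\Phi$-stable filtration of $V$.
By \S \ref{SectionDegeneration}, its graded pieces are the spaces
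$E_2^{w-j,\,j} \otimes \C$, of weight $j$. Hence
$$ V = \bigoplus_{j \in \Z} V_j, \qquad
   V_j \cong E_2^{w-j,\,j} \otimes_{\Q_l} \C. $$
Choose a generator of $\Z_l(1)$, so that $N$ becomes an endomorphism of
$V$. The equivariance in (W2) reads $\Phi N = q^{-1} N \Phi$, so
$N V_j \subset V_{j-2}$. Again by (W2), this map corresponds to $N$ on the
$E_2$-terms. It remains to show that
\begin{equation}
\label{Goal}
  N^r \colon V_{w+r} \longrightarrow V_{w-r}
\end{equation}
is bijective.

The inertia group acts on $V^{\otimes 4}$ by $\exp(t_l(\sigma)N)$, with
$N$ extended by the Leibniz rule, so it fixes the kernel of $N$.
Lemma \ref{LemmaBound}, applied to the sheaf $\G^{\otimes 4}$ of weight
$4w$, shows that this kernel lies in degrees $\leq 4w+2$.
By Lemma \ref{LemmaLinear}, the map (\ref{Goal}) is injective.

The dual sheaf $\G^{\vee}$ has weight $-w$. It gives the representation
$V^{\vee}$, whose part of weight $j$ is $(V_{-j})^{\vee}$ and whose
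monodromy operator is minus the transpose of $N$.
The preceding paragraph, applied to $\G^{\vee}$, shows that the transpose
$(V_{w-r})^{\vee} \to (V_{w+r})^{\vee}$ of (\ref{Goal}) is injective.
So (\ref{Goal}) is also surjective, and Theorem \ref{MainTheorem}
follows. \qed

\begin{rem}
In mixed characteristic, the ring $\O'$ constructed in
\S \ref{SectionConstruction} is the ring of integers of a finite
extension of $\Q_p$. Thus the bijectivity of $N^r$ on $E_2$ over all
henselian discrete valuation rings would follow from the case of these
fields. The argument of the present section does not apply to them, since
they are not completions of function fields of curves over finite fields.
\end{rem}

\begin{thebibliography}{SGA4h}

\bibitem[Ca]{Cassels} J. W. S. Cassels, {\it An embedding theorem for
  fields}, Bull. Austral. Math. Soc. {\bf 14} (1976), 193--198.
\bibitem[CL]{CL} B. Chiarellotto, C. Lazda,
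  {\it Around $\ell$-independence},
  Compos. Math. {\bf 154} (2018), 223--248; arXiv:1608.03796.
\bibitem[De1]{WeilI} P. Deligne, {\it La conjecture de Weil I},
  Publ. Math. IH\'ES {\bf 43} (1974), 273--307.
\bibitem[De2]{WeilII} P. Deligne, {\it La conjecture de Weil II},
  Publ. Math. IH\'ES {\bf 52} (1980), 137--252.
\bibitem[Gr]{Greenberg} M. J. Greenberg, {\it Rational points in henselian
  discrete valuation rings}, Publ. Math. IH\'ES {\bf 31} (1966), 59--64.
\bibitem[It]{Ito} T. Ito, {\it Weight-monodromy conjecture over equal
  characteristic local fields},
  Amer. J. Math. {\bf 127} (2005), 647--658; arXiv:math/0308141.
\bibitem[Le]{Lech} C. Lech, {\it A note on recurring series},
  Ark. Mat. {\bf 2} (1953), 417--421.
\bibitem[Na]{Nakayama} C. Nakayama, {\it Degeneration of $l$-adic weight
  spectral sequences}, Amer. J. Math. {\bf 122} (2000), 721--733.
\bibitem[RZ]{RZ} M. Rapoport, T. Zink, {\it \"Uber die lokale Zetafunktion
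  von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen
  in ungleicher Charakteristik}, Invent. Math. {\bf 68} (1982), 21--101.
\bibitem[Sa]{Saito} T. Saito, {\it Weight spectral sequences and
  independence of $\ell$}, J. Inst. Math. Jussieu {\bf 2} (2003), 583--634.
\bibitem[Sc]{Scholl} A. J. Scholl, {\it Hypersurfaces and the Weil
  conjectures}, Int. Math. Res. Not. (2011), 1010--1022; arXiv:0912.2073.
\bibitem[Se]{Serre} J.-P. Serre, {\it Corps locaux}, 2nd edition,
  Hermann, Paris, 1968.
\bibitem[Te]{Terasoma} T. Terasoma, {\it Monodromy weight filtration is
  independent of $l$}, preprint, arXiv:math/9802051, 1998.
\bibitem[EGA]{EGA} A. Grothendieck, J. Dieudonn\'e, {\it \'El\'ements de
  g\'eom\'etrie alg\'ebrique III$_1$, IV$_3$, IV$_4$},
  Publ. Math. IH\'ES {\bf 11} (1961), {\bf 28} (1966), {\bf 32} (1967).
\bibitem[SGA4]{SGA4} {\it Th\'eorie des topos et cohomologie \'etale des
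  sch\'emas. Tome 3}, Lecture Notes in Math. 305, Springer, 1973.
\bibitem[SGA4h]{SGA4h} P. Deligne, {\it Cohomologie \'etale
  (SGA $4\frac{1}{2}$)}, Lecture Notes in Math. 569, Springer, 1977.

\end{thebibliography}
\end{document}
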